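\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbf C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title{On forms in involution and their skew invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
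\maketitle

\parbox{12.5cm}{\small
{\sc Abstract.}
We extend Chipalkatti's theorems on the Hermite hypersurface of binary quintics. In \S\ref{sec.sing} we find the singular locus of the variety of binary $d$-ics in involution for every $d\ge5$; if $d$ is odd, it has one component for each prime up to $d$. In \S\ref{sec.dual} we show that this variety is self-dual for odd $d$, and that the two varieties which occur for even $d$ are dual to each other. In any number of variables, the forms fixed by a reflection make up a hypersurface in exactly three cases. In \S\S\ref{sec.J}--\ref{sec.sextic} we find the equivariant minimal resolution of the Jacobian ideal in the two cases other than Hermite's. The ideal is perfect for Salmon's invariant of cubic surfaces, and not perfect for binary sextics. The last section gives the degrees of the binary varieties and determinantal equations for them.}

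\bigskip

\section{Introduction}

The binary quintics whose roots are permuted by an involution of the line form a hypersurface in $\P^5$, defined by Hermite's invariant. Chipalkatti~\cite{Ch} determined its singular locus, proved that it is self-dual, and showed that its Jacobian ideal is perfect of height two. We extend the first two theorems to binary forms of every degree. We also settle the question of perfection in every space of forms, in any number of variables, in which the corresponding locus is a hypersurface. The results are summarised in \S\ref{summary}.

Binary forms of arbitrary degree in involution were studied by Abdesselam and Chipalkatti~\cite{AC}. They give the canonical forms and the dimension of the variety called $X_d^+$ below, and observe that no equations seem to be known for $d>6$. For cubic surfaces, the singular locus of the analogous hypersurface was computed on Sylvester forms by Keneshlou~\cite{Ke}. The Jacobian ideal of the binary discriminant is resolved in~\cite{DC}. We refer to~\cite{GY} for classical invariant theory.

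\subsection{} The base field is $\C$. Let $S_d$ be the space of binary $d$-ics in $x,y$, and $(A,B)_j$ the $j$-th transvectant. The pairing $(A,B)_d$ on $S_d$ is invariant and nondegenerate, and under it $x^{d-i}y^i$ is orthogonal to every monomial except $x^iy^{d-i}$. We use it to identify $\P^d=\P S_d$ with its dual.

Let $\Delta_j\subseteq\P^d$ be the locus of forms with a root of multiplicity at least $j$; it is irreducible of dimension $d-j+1$. A form is {\sl stable} if all its roots have multiplicity less than $d/2$. The stabilizer $\Aut(F)\subseteq PGL_2$ of $[F]$ is finite if $F$ has at least three distinct roots.

\subsection{Forms in involution}
A {\sl reflection} is an element of $GL_n$ conjugate to $\operatorname{diag}(-1,1,\dots,1)$. Each involution in $PGL_2$ lifts to two reflections $\pm\sigma$. We will often use the reflections
\[ \tau_\lambda:(x,y)\longmapsto(\lambda y,\lambda^{-1}x). \]
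Fix $d\ge5$ and a sign $\varepsilon$, and define
\[ X=X_d^\varepsilon=\text{closure of }\{[F]\in\P^d:\ \sigma F=\varepsilon F\text{ for some reflection }\sigma\}. \]
If $d$ is odd then $X_d^+=X_d^-$, and we always take $\varepsilon=+$. If $d$ is even, the sign is $+$ or $-$ according as the fixed points of the involution have even or odd multiplicity in $F$. The Hermite hypersurface is $X_5^+$.

An involution is {\sl admissible} for $F$ if it has a lift $\sigma$ with $\sigma F=\varepsilon F$. This property is preserved under conjugation by $\Aut(F)$. Write
\[ h=\lfloor d/2\rfloor,\qquad k=\begin{cases}h&\text{if }\varepsilon=+,\\ h-1&\text{if }\varepsilon=-,\end{cases}\qquad r=d-k. \]

\subsection{Dihedral loci}
Let $\cP$ be the set of odd primes $p\le d$ if $d$ is odd, and the set of all primes $p\le h$ if $d$ is even. For $p\in\cP$, let $U_p\subseteq S_d$ be the span of the forms
\begin{equation}\label{Up}
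(xy)^{(d-jp)/2}\,(x^{jp}+\varepsilon\,y^{jp}),\qquad 0\le j\le d/p,\quad j\equiv d\pmod 2.
\end{equation}
Its dimension is $\lfloor (d+p)/2p\rfloor$ if $d$ is odd. If $d$ is even, it is $\lfloor h/p\rfloor+1$ for $\varepsilon=+$ and $\lfloor h/p\rfloor$ for $\varepsilon=-$. Let $\Omega_p$ be the closure of $SL_2\cdot\P U_p$.

\subsection{A summary of results}\label{summary}
In \S\ref{sec.sing} we show that
\[ \Sing X_d^+=\Delta_{\lceil d/2\rceil}\cup\bigcup_{p\in\cP}\Omega_p,\qquad
\Sing X_{2h}^-=\Delta_{h+2}\cup\bigcup_{p\in\cP}\Omega_p, \]
and identify the irreducible components. For $d=5$ these are the three components found in~\cite{Ch}. In \S\ref{sec.dual} we show that the dual variety of $X_d^\varepsilon$ is $X_d^{-\varepsilon}$. In particular, every odd $d\ge5$ gives a self-dual variety.

In \S\ref{sec.J} we consider forms of degree $d\ge3$ in $n$ variables. Those fixed by a reflection fill a hypersurface only for binary quintics, binary sextics and quaternary cubics. In the last case the equation is Salmon's invariant of degree $100$. We prove that its Jacobian ideal $J$ is perfect, with resolution
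\[ \begin{aligned} 0\la R/J\la R\la R(-99)^{20}\la{}& R(-100)^{15}\oplus R(-108)\oplus R(-116)\\ &\oplus R(-124)\oplus R(-132)\la0. \end{aligned} \]
Thus the Eckardt hypersurface in $\P^{19}$ is a free divisor. For sextics the minimal resolution has length six; it is constructed in \S\ref{sec.sextic}.

In \S\ref{sec.eq} we find $\deg X$, and exhibit $X$ as the degeneracy locus of an explicit matrix of linear forms. These equations are set-theoretic. We do not determine generators for the ideal of $X$ in general, nor the singular loci and dual varieties for $n\ge3$.

\subsection{A note on computational procedures}
The new arguments use no machine computation. The only calculation of any length is the table in \S\ref{salmon}, whose entries follow from~(\ref{deltae}) by the product rule.

\section{The singular locus}\label{sec.sing}

\subsection{}\label{desing} We begin with a desingularization, which generalizes the one in~\cite[\S2]{Ch}. If $d$ is even, let $Y=\P S_2$, with points $[Q]$. If $d$ is odd, let $Y=\P S_1\times\P S_1$, with points $([l],[m])$, and put $Q=lm$. In both cases $\O(1)$ denotes the pullback of $\O_{\P S_2}(1)$, and $C\subseteq Y$ is the curve on which $Q$ is a square.

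Let $\cT=Q^\perp\subseteq S_2\otimes\O_Y$. Its fibre is $\langle x^2,y^2\rangle$ at $Q=xy$, and $\langle x^2,xy\rangle$ at $Q=x^2$. Two linearly independent quadratics are algebraically independent, so multiplication defines a subbundle $E\subseteq S_d\otimes\O_Y$ of rank $k+1$:
\[ E=\begin{cases} l\cdot\Sym^h\cT& d\text{ odd},\\ \Sym^h\cT& d\text{ even},\ \varepsilon=+,\\ Q\cdot\Sym^{h-1}\cT& d\text{ even},\ \varepsilon=-.\end{cases} \]
A point of $Y\setminus C$ with $Q=lm$ determines the reflection $l\mapsto l$, $m\mapsto-m$ (up to sign, if $d$ is even). The fibre of $E$ there is the $\varepsilon$-eigenspace of this reflection. At $Q=l^2$ the fibre is $l^rS_k$.

Let $Z=\P E$ be the bundle of lines in $E$. It is smooth of dimension $k+2$, and the projection $f:Z\ra\P^d$ has image $X$. The fibre $f^{-1}[F]$ has one point for each admissible involution of $F$, and one for each root of multiplicity at least $r$.

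\begin{Lemma}\label{lem.diff} Let $z=(q,[F])\in Z$.
\begin{enumerate}
\item Suppose $q\notin C$. If $df_z$ is not injective, then $\varepsilon=+$ and $F$ is a power of a linear or quadratic form.
\item Suppose $q\in C$. If $\varepsilon=+$, then $df_z$ is not injective. If $\varepsilon=-$, it is injective iff the root given by $q$ has multiplicity exactly $r$.
\end{enumerate}
\end{Lemma}
\demo Extend $F$ to a local section of $E$. Then $df_z$ is injective iff the derivative $T_qY\ra S_d/E_q$ of this section is injective.

(1) Take $q$ to be the reflection $(x,y)\mapsto(x,-y)$. The space $T_qY$ is spanned by the directions of
\[ \xi=x\,\partial/\partial y,\qquad \eta=y\,\partial/\partial x, \]
and these operators carry $F$ into the other eigenspace. So injectivity fails iff $(\alpha\xi+\beta\eta)F=0$ for some $(\alpha,\beta)\neq(0,0)$. In that case $F$ is a multiple of $x^d$, $y^d$ or $(\alpha x^2-\beta y^2)^{d/2}$. For even $d$ all of these have sign $+$.

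(2) Near $x^2$ write $Q=(x+uy)^2-vy^2$. Then $\cT$ is spanned by
\[ A=(x+uy)^2+vy^2,\qquad B=(x+uy)\,y. \]
If $d$ is even, then $u,v$ are local coordinates on $Y$. If $d$ is odd, we use coordinates $u,s$ with $v=s^2$ and $l=x+uy+sy$. Write $F=\sum_{i\le k}c_i\,x^{d-i}y^i$, and extend it as $w\sum c_iA^{k-i}B^i$, where $w$ is $l$, $1$ or $Q$ in the three cases. The $u$-derivative is
\[ \eta F\equiv r\,c_k\,x^{r-1}y^{k+1}\pmod{x^r}. \]
The $v$-derivative of $\sum c_iA^{k-i}B^i$ is divisible by $x^{k-1}$.

Hence for $d$ even and $\varepsilon=+$, the $v$-derivative of our section is divisible by $x^{r-1}$. For $d$ odd, the $s$-derivative is $yF/x$, which is also divisible by $x^{r-1}$. In both cases the two derivatives are dependent modulo $x^r$. For $\varepsilon=-$, the $v$-derivative is $-c_k\,x^{r-2}y^{k+2}$ modulo $x^{r-1}$, so the two are independent iff $c_k\neq0$. \qed

\begin{Lemma}\label{lem.dih}
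A form with at least three distinct roots has two admissible involutions iff it is $GL_2$-equivalent to a member of some $U_p$, $p\in\cP$. The general member of $U_p$ is stable, and $\dim\Omega_p=\dim U_p+2\le k+1$.
\end{Lemma}
\demo Two admissible involutions $\theta,\theta'$ generate a finite dihedral group. Each $\theta(\theta\theta')^j$ is conjugate to $\theta$ or $\theta'$, and so is admissible. We may therefore assume that $\theta\theta'$ has prime order $p$. Choose coordinates in which $\theta\theta'$ is diagonal and $\tau_1F=\varepsilon F$.

If $p$ is odd, conjugation gives $\tau_\omega F=\varepsilon F$ whenever $\omega^p=1$. So $p$ divides $d-2i$ for every monomial $x^{d-i}y^i$ of $F$. If $p=2$, conjugation gives $\tau_{-1}F=\varepsilon F$, which forces $d$ to be even. Then $\tau_{\sqrt{-1}}F=\varepsilon F$, so $4$ divides $d-2i$. In either case $F$ is a combination of the forms~(\ref{Up}). Some $j>0$ must occur, so $p\in\cP$. The converse is clear.

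The form~(\ref{Up}) with $j=1$ or $2$ is stable. Let $\Gamma_p\subseteq PGL_2$ be the dihedral group of order $2p$ just considered. Its normalizer is finite, and $\Aut(F)$ has finitely many subgroups. So the orbit of a stable form meets $\P U_p$ in a finite set, and $\dim\Omega_p=\dim U_p+2$. The formulae for $\dim U_p$ show that $\dim U_p<k$. \qed

\begin{Theorem}\label{thm.sing}
The map $f:Z\ra X$ is birational. Let $\Delta=\Delta_r$ if $\varepsilon=+$, and $\Delta=\Delta_{r+1}$ if $\varepsilon=-$. Then
\[ \Sing X=\Delta\cup\bigcup_{p\in\cP}\Omega_p. \]
If $\varepsilon=+$, these are the distinct irreducible components. If $\varepsilon=-$, the same is true once we omit $\Delta$ for $d\le8$, and omit the $\Omega_p$ with $p$ odd and $p>d/4$ for $4\mid d$.
\end{Theorem}

\subsection{}\label{pf1} We first prove the equality. The fibre over $[F]$ is finite if $F$ has at least three distinct roots. If $\varepsilon=-$, then a form with at most two distinct roots has at most one admissible involution, since the fixed points must be roots. So in that case all fibres are finite. It follows that $\dim X=k+2$.

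By Lemma~\ref{lem.dih}, a point with two preimages lies in $\Delta_r$ or in some $\Omega_p$. These have dimension at most $k+1$, so $f$ is birational. By Zariski's main theorem and~\cite[Theorem 14.9]{Ha}, a point with finite fibre is smooth on $X$ iff it has a single preimage and $df$ is injective there.

The two lemmas now show that $\Delta$ and the $\Omega_p$ lie in $\Sing X$, since their general points do. They also show that every singular point outside $\Delta_r$ lies in some $\Omega_p$. This settles the case $\varepsilon=+$.

Let $\varepsilon=-$, and let $F$ have a root of multiplicity exactly $r=h+1$. Then $[F]$ is singular iff $F$ has an admissible involution. Such an involution fixes that root, so we may assume that $F$ involves only monomials $x^{d-i}y^i$ with $i$ odd and $i<h$. Put
\begin{equation}\label{limit} F_\lambda=F-\tau_\lambda F. \end{equation}
Both $\tau_\lambda$ and $(x,y)\mapsto(x,-y)$ negate $F_\lambda$, and they commute in $PGL_2$. Hence $[F_\lambda]\in\Omega_2$. Since $F_\lambda\ra F$ as $\lambda\ra0$, we get $[F]\in\Omega_2$. This proves the equality.

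\subsection{} It remains to find the inclusions among these loci. No $\Omega_p$ lies in $\Delta$, since it contains stable forms. If $\varepsilon=+$, then $\Delta$ has codimension one in $X$, so it is a component.

Let $\varepsilon=-$. An inclusion $\Delta\subseteq\Omega_p$ forces $h-1<\lfloor h/2\rfloor+2$, that is, $h\le4$. For $h=3,4$, the locus $\Delta$ is the orbit closure of $x^5y$ or $x^6(x^2+y^2)$ respectively. For these forms, (\ref{limit}) is negated by $\tau_\lambda$ and $\tau_{\lambda\sqrt{-1}}$. Hence $\Delta\subseteq\Omega_2$.

Next, a stable form $F$ in $\Omega_q$ has two admissible involutions whose product has order $q$. Indeed, $F$ is a limit of forms with such a pair. The limit of the pairs in $Y\times Y$ avoids $C$, because $F\notin\Delta_r$, and the squared trace of the product is continuous. Therefore $\Omega_p$ lies in no other $\Omega_q$, provided that all admissible involutions of a general $F\in U_p$ belong to $\Gamma_p$.

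Suppose $\dim U_p\ge2$. Only countably many finite groups contain $\Gamma_p$. So if the condition fails, then a single involution outside $\Gamma_p$ fixes $\P U_p$ pointwise. It then preserves the ratio of the first two nonzero forms in~(\ref{Up}). Up to an affine change this ratio is $(x/y)^p+(y/x)^p$. This function has degree $2p=|\Gamma_p|$, so its group of symmetries is exactly $\Gamma_p$, a contradiction.

Suppose $\dim U_p=1$. There are three cases.
\begin{itemize}
\item If $d$ is odd, then $F=(xy)^{(d-p)/2}(x^p+y^p)$. By the proof of Lemma~\ref{lem.dih}, $\Aut(F)$ contains no Klein four-group. So it is dihedral, and equals $\Gamma_p$.
\item If $\varepsilon=-$ and $p>h/2$ is odd, then $F=(xy)^{h-p}(x^{2p}-y^{2p})$, and $\Aut(F)$ is dihedral of order $4p$. Its involutions outside $\Gamma_p$ are the $\tau_\lambda$ with $\lambda^{2p}=-1$, of sign $+$, and the central one, of sign $(-1)^{h-p}$. Thus $\Omega_p\subseteq\Omega_2$ if $h$ is even, and $\Omega_p$ is a component if $h$ is odd.
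\item If $\varepsilon=-$ and $p=2$, then $h=3$. Here $\Omega_2,\Omega_3$ both have dimension three, and they are distinct by the previous case.
\end{itemize}
Theorem~\ref{thm.sing} is proved. \qed

\section{The dual variety}\label{sec.dual}

Let $X'=X_d^{-\varepsilon}$, so that $X'=X$ for odd $d$. Let $E'$ be the bundle of \S\ref{desing} belonging to $X'$. Inspection of monomials at $Q=xy$ shows that $E'=E^\perp$ on $Y\setminus C$, and hence on all of $Y$.

\begin{Theorem}
For every $d\ge5$, the dual variety of $X_d^\varepsilon$ is $X_d^{-\varepsilon}$. In particular, $X_d^+$ is self-dual for every odd $d\ge5$.
\end{Theorem}
\demo Let $W,W'$ be the fibres of $E,E'$ at the reflection $(x,y)\mapsto(x,-y)$. Both have dimension at least three. Let $W_0\subseteq W$ be the open set on which $\xi F,\eta F$ are independent, and define $W_0'$ similarly.

The tangent space to the cone over $X$ at a general $F\in W$ is $W+\langle\xi F,\eta F\rangle$. So the tangent hyperplanes at $F$ correspond to the $G$ such that $(F,G)$ lies in
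\[ \Lambda=\{(F,G)\in W\times W':\ (\xi F,G)_d=(\eta F,G)_d=0\}. \]
By invariance of the pairing, these conditions are equivalent to $(F,\xi G)_d=(F,\eta G)_d=0$. Hence the open subsets
\[ \Lambda_1=\Lambda\cap(W_0\times W'),\qquad \Lambda_2=\Lambda\cap(W\times W_0') \]
are vector bundles of positive rank over $W_0$ and $W_0'$ respectively. In particular they are irreducible.

We claim that they meet. If $d$ is even, we may assume by symmetry that $\varepsilon=+$. Then $W_0'=W'\setminus\{0\}$ by Lemma~\ref{lem.diff}, and the claim follows. If $d$ is odd, then $W'\setminus W_0'=\C\,x^d$. Choose $F\in W$ with a nonzero coefficient of $xy^{d-1}$. Then $F\in W_0$ and $(\eta F,x^d)_d\neq0$, so every nonzero $G$ in the fibre over $F$ lies in $W_0'$.

Thus $\Lambda_1\cap\Lambda_2$ is dense in both, and $\Lambda_1$ dominates $W'$. The dual of $X$ is therefore the closure of $SL_2\cdot\P W'$, which is $X'$. \qed

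\section{The Jacobian ideal}\label{sec.J}

\subsection{} Let $V=\Sym^d\C^n$ with $n\ge2$ and $d\ge3$, and let $R=\C[V]$. Let $X_{n,d}\subseteq\P V$ be the closure of the set of forms fixed by a reflection, so that $X_{2,d}=X_d^+$. We use the same symbol for its affine cone. Write $V^\pm$ for the eigenspaces of the reflection $x_1\mapsto-x_1$.

\begin{Proposition}
The codimension of $X_{n,d}$ is $\dim V^--2(n-1)$. It equals one iff $(n,d)$ is $(2,5)$, $(2,6)$ or $(4,3)$.
\end{Proposition}
\demo The reflections form a variety of dimension $2(n-1)$. The space $V^+$ contains a nonsingular form, namely $\sum x_i^d$ or $x_1^{d-1}x_2+\sum_{i\ge2}x_i^d$, and such a form has finite stabilizer. This gives the formula.

Its value is $\lceil d/2\rceil-2$ for $n=2$, and $(n-2)(n-3)/2$ for $d=3$. For $n\ge3$ and $d\ge4$, the monomials of degree $1$ or $3$ in $x_1$ show that it is at least $\binom{n+1}{3}-(n-1)\ge2$. \qed

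\smallskip

In these three cases, let $H$ be the equation of $X_{n,d}$, and $J\subseteq R$ the ideal of its partial derivatives. For an $SL_n$-representation $M$ we abbreviate $M\otimes R(-j)$ to $M(-j)$.

\begin{Theorem}\label{thm.J}
The ideal $J$ is perfect for $(n,d)=(2,5)$ and $(4,3)$, and not for $(2,6)$. For cubic surfaces its equivariant minimal resolution is
\[ \begin{aligned} 0\la R/J\la R\la V(-99)\la{}&\mathfrak{sl}_4(-100)\oplus R(-108)\oplus R(-116)\\ &\oplus R(-124)\oplus R(-132)\la0. \end{aligned} \]
For binary sextics it is
\[ \begin{aligned}
0\la{}&R/J\la R\la S_6(-14)\\
\la{}&S_2(-15)\oplus R(-17)\oplus R(-19)\oplus R(-21)\oplus(S_0\oplus S_{12})(-23)\\
\la{}&(S_{12}\oplus S_8\oplus S_6)(-24)\la(S_{10}\oplus S_6\oplus S_2)(-25)\\
\la{}&S_6(-26)\la R(-27)\la0.
\end{aligned} \]
\end{Theorem}

The quintic case is the theorem of~\cite[\S4]{Ch}. The other two are proved in \S\ref{salmon} and \S\ref{sec.sextic}.

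For $d\ge7$, no perfect ideal has $\Sing X_d^+$ as its zero locus. Indeed, by Bertrand's postulate the largest $p\in\cP$ has $\dim\Omega_p<\dim\Delta$, so the locus is not equidimensional by Theorem~\ref{thm.sing}.

\subsection{} We use the classical description of the rings of invariants (see~\cite{GY} for binary forms, and~\cite{Sal,Be} for cubic surfaces). In each case
\[ R^{SL_n}=A\oplus A\cdot I, \]
where $A=\C[I_1,\dots,I_N]$ is a polynomial ring, $I^2\in A$, and the degrees are as follows.
\[ \begin{array}{c|c|c} (n,d)&\deg I_j&\deg I\\ \hline (2,5)&4,8,12&18\\ (2,6)&2,4,6,10&15\\ (4,3)&8,16,24,32,40&100\end{array} \]
With $\g=\mathfrak{sl}_n$, we have in each case
\begin{equation}\label{numer} N=\dim V-\dim\g,\qquad \sum_j(\deg I_j-1)-\dim\g=\deg I. \end{equation}

A reflection multiplies an invariant of degree $m$ by $(-1)^{dm/n}$. So it fixes $A$ and negates $I$, and hence $H$ divides $I$. If reflections fixed $H$, then $dH$ at a point of $V^+$ would annihilate both $V^-$ and $V^+$. This is absurd, since $H$ is reduced. So reflections negate $H$, and we may take $H=I$.

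The polynomial $\Theta=H^2$ is irreducible in $A$, because $H$ is irreducible in $R$ and $H\notin A$. Let $\pi:V\ra\operatorname{Spec}A$ be the quotient map, which is surjective.

\subsection{} Let $\cD$ be the $R$-module of polynomial vector fields $\delta$ on $V$ with $\delta H\in(H)$. Let $\cD_A$ be the $A$-module of derivations $\delta$ of $A$ with $\delta\Theta\in(\Theta)$. We grade both by the amount by which $\delta$ raises degrees.

The module $\cD$ is the direct sum of the free module on the Euler field and the module of syzygies among the partial derivatives of $H$. So it is enough to resolve $\cD$. A field of degree $j$ gives a syzygy of degree $\deg H+j$.

The idea of lifting logarithmic vector fields through a quotient map is taken from Buchweitz and Pike~\cite{BP}. Here $\pi$ is ramified along a divisor, and we need the following version.

\begin{Proposition}\label{prop.lift}
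There is an equivariant graded exact sequence
\[ 0\ra\g\otimes R\ra\cD\ra(R\otimes_A\cD_A)^{\vee\vee}\ra0. \]
\end{Proposition}
\demo Let $V_0$ be the open set of forms $F$ for which the action map $\g\ra V$ at $F$ is injective. We claim that its complement has codimension at least three.

For binary forms the complement consists of powers of linear or quadratic forms, and has codimension four. For cubic surfaces it lies in the set $K$ of cubics having a singular point which is not an ordinary node, since all other cubics are stable~\cite[Ch.~4, \S2]{MFK}. The cubics with such a singularity at a given point form an irreducible set of codimension five. So $K$ is irreducible of codimension at least two, and it suffices to find a point of $K\cap V_0$.

Take $F=x_0x_1x_2+x_1^3+x_2^3+x_3^3$. A linear syzygy of its partial derivatives reads
\[ L_0\,x_1x_2+L_1(x_0x_2+3x_1^2)+L_2(x_0x_1+3x_2^2)+3L_3\,x_3^2=0. \]
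The terms divisible by $x_3^2$ give $L_3=0$. Then $(L_1,L_2)\equiv\alpha\,(x_0,-3x_1)$ modulo $x_2$, and $(L_1,L_2)\equiv\beta\,(-3x_2,x_0)$ modulo $x_1$. The coefficients of $x_0$ give $\alpha=\beta=0$, so all $L_i$ vanish. This proves the claim.

On $V_0$ the cokernel $\cN$ of $\g\otimes\O\ra V\otimes\O$ is locally free of rank $N$, and $d\pi$ induces a map $\cN\ra\O^N$. Its determinant is a nonzero polynomial, of degree $\deg H$ by~(\ref{numer}). At $F\in V^+\cap V_0$, all the $dI_j$ annihilate $V^-$. On the other hand,
\[ \dim(\g F\cap V^-)\le2(n-1)<\dim V^-. \]
So the determinant vanishes on $X_{n,d}$, and is a constant multiple of $H$.

Remove from $V_0$ the singular locus of $X_{n,d}$ and the preimage of the singular locus of $\{\Theta=0\}$. Call the result $V_1$; its complement has codimension at least two. Let $\cN'\subseteq\cN$ be the subsheaf of sections $s$ with $sH\in(H)$.

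On $V_1$, both $\cN'$ and $\pi^*\cD_A$ are locally free. The inclusion $\cN'\subseteq\cN$ has determinant $H$. The sheaf $\pi^*\cD_A$ consists of the $v\in\O^N$ with $d\Theta(v)\in(H^2)$, and its inclusion in $\O^N$ has determinant $H^2$. Now $d\pi$ maps $\cN'$ into $\pi^*\cD_A$, and comparing determinants shows that this map is an isomorphism on $V_1$. Therefore
\[ (R\otimes_A\cD_A)^{\vee\vee}=H^0(V_1,\cN')=H^0(V_0,\cN'). \]
Finally, $H^1(V_0,\O)=0$ by the claim. So every section of $\cN'$ on $V_0$ lifts to a vector field on $V_0$. This field is polynomial and belongs to $\cD$. \qed

\subsection{Cubic surfaces}\label{salmon}
Consider the Sylvester forms
\[ F_a=\sum_{i=1}^5a_iz_i^3,\qquad \sum_{i=1}^5z_i=0,\qquad a_i\neq0. \]
Let $s_j$ be the elementary symmetric functions of the $a_i$. By Salmon's formulae~\cite{Sal} (see also~\cite[\S1]{Ke}), the generators $I_1,\dots,I_5$ take the following values at $F_a$:
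\[ s_4^2-4s_3s_5,\qquad s_1s_5^3,\qquad s_4s_5^4,\qquad s_2s_5^6,\qquad s_5^8. \]
Put $b_i=s_5/a_i$. The map $a\mapsto b$ is a finite surjection of tori. The elementary symmetric functions of the $b_i$ are $e_j=s_5^{\,j-1}s_{5-j}$, so
\[ I_1=e_1^2-4e_2,\quad I_2=e_4,\quad I_3=e_1e_5,\quad I_4=e_3e_5,\quad I_5=e_5^2. \]

Let $\delta_m=\sum_ib_i^m\,\partial/\partial b_i$. We have $\delta_0e_j=(6-j)e_{j-1}$, and the recursion
\[ \delta_me_j=\Big(\sum_ib_i^{m-1}\Big)e_j-\delta_{m-1}e_{j+1}. \]
These give $\delta_1e_j=je_j$, and
\begin{equation}\label{deltae}
\begin{aligned}
e_5\,\delta_{-1}e_j&=e_4e_{j-1}-(7-j)\,e_5e_{j-2},\\
\delta_2e_j&=e_1e_j-(j+1)\,e_{j+1},\\
\delta_3e_j&=(e_1^2-2e_2)\,e_j-e_1e_{j+1}+(j+2)\,e_{j+2}.
\end{aligned}
\end{equation}
Define five vector fields on the torus:
\[ \theta_1=\delta_1,\quad \theta_2=6\delta_3-5e_1\delta_2+2e_2\delta_1,\quad \theta_3=e_5\delta_0,\quad \theta_4=e_5\delta_2,\quad \theta_5=e_5^2\delta_{-1}. \]
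Write $L=e_2e_5^2=(I_3^2-I_1I_5)/4$ and $M=I_2^2-2I_4$. Then $\theta_1I_j=2jI_j$, and the other fields act as follows.
\[ \begin{array}{c|l|l}
&\theta_2&\theta_3\\ \hline
I_1&2I_1^2-96I_2&-6I_3\\
I_2&I_1I_2+19I_3&2I_4\\
I_3&2I_1I_3+18I_4&I_2I_3+5I_5\\
I_4&2I_1I_4+14I_2I_3+30I_5&I_2I_4+3L\\
I_5&I_3^2+I_1I_5&2I_2I_5\\[1ex]
&\theta_4&\theta_5\\ \hline
I_1&2I_1I_3+12I_4&20I_5-2I_2I_3\\
I_2&I_2I_3-5I_5&I_2I_4-3L\\
I_3&2I_3^2-2L&I_2I_5+I_3M\\
I_4&2I_3I_4-4I_2I_5&I_2L-4I_3I_5+I_4M\\
I_5&2I_3I_5&2I_5M
\end{array} \]
Thus $\theta_i$ is a derivation of $A$, of degree $8(i-1)$.

If $b_1=b_2$, then $F_a$ is fixed by the reflection which exchanges $z_1$ and $z_2$. The $I_j$ determine the $e_j$ up to finitely many choices. So the image of $\{b_1=b_2\}$ in $\operatorname{Spec}A$ has dimension four, and is dense in $\{\Theta=0\}$. Every $\delta_m$ is tangent to $\{b_1=b_2\}$, hence $\theta_i\in\cD_A$.

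By Vandermonde's determinant, the $\theta_i$ are generically independent. So $\det(\theta_iI_j)$ is nonzero. Its degree is
\[ (0+8+16+24+32)+(8+16+24+32+40)=200=\deg\Theta. \]
By Saito's criterion~\cite[Theorem 1.8]{Sa}, the $\theta_i$ form a basis of $\cD_A$. Proposition~\ref{prop.lift} now gives
\[ \cD\simeq(\g\otimes R)\oplus R\oplus R(-8)\oplus R(-16)\oplus R(-24)\oplus R(-32). \]
Removing the Euler field, we obtain the first resolution in Theorem~\ref{thm.J}. It has length two and $J$ has height at least two, so $J$ is perfect. \qed

\smallskip

In particular, the Jacobian scheme of the Eckardt hypersurface is arithmetically Cohen--Macaulay of codimension two. The resolution shows that its degree is $5950$.

\section{Binary sextics}\label{sec.sextic}

\subsection{} We recall Joubert's description of six ordered points on a line (see~\cite[Ch.~I]{DO} and~\cite[\S2.1]{HMSV}). Their ring of invariants is
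\[ \C[z_1,\dots,z_6]\big/\big(\textstyle\sum z_i,\ \sum z_i^3\big). \]
A permutation of the points acts on the $z_i$ through the outer automorphism of the symmetric group, twisted by the sign. The configurations which are not stable are those for which $z$ is a multiple of a permutation of $(1,1,1,-1,-1,-1)$.

Let $e_j$ now denote the elementary symmetric functions of the $z_i$, so that $e_1=e_3=0$. Taking invariants of the symmetric group, we get
\[ A=\C[e_2,e_4,e_6,w],\qquad w=e_5^2,\qquad H=\prod_{i<j}(z_i-z_j). \]
So $\Theta$ is the discriminant of $P(t^2)-e_5t$, where
\[ P(s)=s^3+e_2s^2+e_4s+e_6=u^3+au+b,\qquad u=s+e_2/3. \]
We have $A=\C[e_2,a,b,w]$, with $a,b,w$ of degrees $4,6,10$. These three invariants vanish simultaneously iff $\prod(t-z_i)=(t^2+e_2/3)^3$. Hence their common zero locus in $V=S_6$ is the cone over $\Delta_3$.

For a ring $B$ containing $A$, let $\Syz_B\subseteq B(-4)\oplus B(-6)\oplus B(-10)$ be the module of syzygies of $(a,b,w)$.

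\begin{Lemma}\label{lem.DA}
We have $\cD_A\simeq A\oplus A(-4)\oplus\Syz_A(8)$.
\end{Lemma}
\demo The polynomial $P(t^2)-e_5t$ has a double root at $t$ iff $e_5=2tP'(s)$ and $P(s)=2sP'(s)$, where $s=t^2$. Let
\[ B=A[s]/(2sP'-P)\simeq\C[s,e_2,e_4,w],\qquad g=w-4sP'^2. \]
Then $B$ is free over $A$ with basis $1,s,s^2$, and $\operatorname{Spec}B/(g)$ maps finitely onto $\{\Theta=0\}$. On this space $w=P^2/s$, and the $s$-derivative of $P^2/s$ vanishes. Hence
\[ dw=4P'\,(s^2de_2+s\,de_4+de_6) \]
there. A derivation $\delta$ of $A$ is the same as a pair $(\delta w,\delta P)\in A\oplus B$, where $\delta P=s^2\delta e_2+s\,\delta e_4+\delta e_6$. It belongs to $\cD_A$ iff $\delta w-4P'\delta P=g\varphi$ for some $\varphi\in B$, which is then unique. This equation can be written as
\[ \delta w-w\varphi=4P'\,(\delta P-sP'\varphi). \]
Therefore $\cD_A\simeq\{(\delta w,\varphi)\in A\oplus B:\ \delta w-w\varphi\in P'B\}$.

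Now $B/P'B=A[u]/(3u^2+a,\,2au+3b)$. This is the quotient of $A\oplus Au$ by the two independent elements $3b+2au$ and $-\frac23a^2+3bu$. Write $\varphi=\varphi_0+\varphi_1u+\varphi_2P'$ with $\varphi_i\in A$. Our condition says that, for unique $\alpha,\beta\in A$,
\[ \delta w=w\varphi_0+3b\alpha-\tfrac23a^2\beta,\qquad w\varphi_1+2a\alpha+3b\beta=0. \]
So $\varphi_0,\varphi_2$ are arbitrary, $(2\alpha,3\beta,\varphi_1)$ is an arbitrary syzygy, and these determine $\delta w$. If $\delta$ has degree $j$, then $\varphi_0$, $\varphi_2$ and $w\varphi_1$ have degrees $j$, $j-4$ and $j+8$. \qed

\smallskip

The map $R\otimes_A\Syz_A\ra\Syz_R$ is an isomorphism away from $\Delta_3$, which has codimension two. Since $\Syz_R$ is reflexive, Proposition~\ref{prop.lift} gives
\begin{equation}\label{seq1} 0\ra S_2\otimes R\ra\cD\ra R\oplus R(-4)\oplus\Syz_R(8)\ra0. \end{equation}
The invariants $a,b$ are coprime in $R$, since a common factor would be an invariant. Let $\fc=(a,b):w\subseteq R$. Taking the coefficient of $w$ in a syzygy, we get
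\begin{equation}\label{seq2} 0\ra R(-2)\ra\Syz_R(8)\ra\fc(-2)\ra0. \end{equation}

\begin{Proposition}\label{prop.c}
The ideal $\fc$ has the equivariant resolution
\[ \begin{aligned} 0\la\fc\la{}&R(-4)\oplus(S_0\oplus S_{12})(-6)\la(S_{12}\oplus S_8\oplus S_6)(-7)\\ \la{}&(S_{10}\oplus S_6\oplus S_2)(-8)\la S_6(-9)\la R(-10)\la0. \end{aligned} \]
\end{Proposition}

Assume this for the moment. Apply the horseshoe lemma to~(\ref{seq2}) and~(\ref{seq1}), remove the Euler field, and shift degrees by $15$. This produces the second resolution in Theorem~\ref{thm.J}. It is minimal, since the degrees increase strictly from each term to the next. It has length six while $J$ has height two, so $J$ is not perfect.

\subsection{} The rest of this section proves the proposition by linkage. Let $\mathfrak p\subseteq R$ be the ideal of $\Delta_3$, which has degree $12$. The complete intersection $(a,b)$ has degree $24$. By the surjectivity of $\pi$, it has a component other than $\Delta_3$. So its multiplicity along $\Delta_3$ is one. Moreover $w$ vanishes on no other component. It follows that $\fc=(a,b):\mathfrak p$, and
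\begin{equation}\label{link} \fc/(a,b)\simeq\Ext^2_R(R/\mathfrak p,R)(-10). \end{equation}

Consider the vector bundles over $\P^1$
\[ M=\{([l],F): l^3\mid F\}\ \supseteq\ M'=\{([l],F): l^4\mid F\}, \]
and the projection $\rho:M\ra V$, which is finite away from the origin. In an affine coordinate $t$ on $\P^1$, the equations of $M$ are $F(t)=F'(t)=F''(t)=0$. So the sheaf of relative differentials of $\rho$ is $\Omega_\rho=\O_{M'}\,dt=\O_{M'}\otimes\O_{\P^1}(-2)$.

On $V\setminus\{0\}$, the exterior derivative $\rho_*\O_M\ra\rho_*\Omega_\rho$ is $\O_V$-linear. It is surjective, since $t^jdt$ is exact. Its source and target are Cohen--Macaulay of codimensions two and three. So its kernel $\cB$ is Cohen--Macaulay of codimension two.

The sheaf $\cB$ contains the structure sheaf of the cone over $\Delta_3$. They agree at forms with a single root of multiplicity at least three, if that multiplicity is at most four. For a triple root, this is because $\rho$ is a local imbedding. For a quadruple root, $\rho$ is locally the product of an identity map with
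\[ s\longmapsto(t-s)^3(t+3s)=t^4-6s^2t^2+8s^3t-3s^4, \]
and both sheaves consist of the functions with no linear term in $s$. The remaining forms $l^3m^3$ and $l^5m$ fill a set of codimension four. Hence, away from the origin,
\begin{equation}\label{extB} \mathcal{E}xt^2(\cB,\O_V)=\mathcal{E}xt^2(R/\mathfrak p,\O_V). \end{equation}

\subsection{} We apply the Kempf--Weyman construction~\cite[Theorem 5.1.2]{We}. If a subbundle of $\P^1\times V$ has annihilator $\mathcal E$, then the derived direct image on $V$ of the pullback of a line bundle $\mathcal L$ is represented by a minimal free complex with terms
\[ \bigoplus_jH^j(\P^1,\wedge^{i+j}\mathcal E\otimes\mathcal L)\otimes R(-i-j). \]
For $M$ and $M'$ the annihilators are $S_2\otimes\O(-4)$ and $S_3\otimes\O(-3)$. So $\O_M$ and $\Omega_\rho$ give the following complexes $\mathbf F$ and $\mathbf G$.
\[ \begin{array}{c|c|c}
i&\mathbf F_i&\mathbf G_i\\ \hline
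-1&0&R\\
0&R\oplus(S_2\otimes S_2)(-1)&(S_3\otimes S_3)(-1)\\
1&(S_2\otimes S_6)(-2)&(\wedge^2S_3\otimes S_6)(-2)\\
2&S_{10}(-3)&(S_3\otimes S_9)(-3)\\
3&0&S_{12}(-4)
\end{array} \]
Neither has homology in positive degrees. The exterior derivative induces an equivariant map $\phi:\mathbf F\ra\mathbf G$, which kills the summand $R\subseteq\mathbf F_0$.

\begin{Lemma}
The map $\phi$ is a split injection on $(S_2\otimes S_2)(-1)$, on $\mathbf F_1$, and on $\mathbf F_2$.
\end{Lemma}
\demo Degrees match in each case, so it suffices to prove injectivity on generators.

A function of degree one on $M$ is a linear functional on $S_3\otimes S_3$, evaluated on $l^3\otimes G$ where $F=l^3G$. At a point with $G=lG'$, the kernel of $d\rho$ moves $l$ in a direction $m$ and $G$ in the direction $-3mG'$. The resulting derivative of $l^3\otimes G$ is
\[ 3\,(m\otimes l-l\otimes m)\,(l^2\otimes G'). \]
These tensors span the kernel of the multiplication $S_3\otimes S_3\ra S_6$. So the only functions of degree one with zero derivative are those in $R_1$. This proves the first assertion.

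Suppose that $\phi$ kills a nonzero $v$ in the space of generators of $\mathbf F_1$. By the first assertion, the boundary of $v$ lies in the summand $R$, so it is a nonzero quadric in $\mathfrak p$. Then one of the quadratic covariants $(F,F)_{2j}$, $0\le j\le3$, vanishes on $\Delta_3$. But this covariant is nonzero at $x^{6-j}y^j$, since its leading coefficient contains the square of the coefficient of that monomial, and no other square. This proves the second assertion.

Finally, if $\phi$ kills $v\in\mathbf F_2$, then the boundary of $v$ is zero by the second assertion. So $v=0$. \qed

\smallskip

Form the cone with terms $\mathbf F_i\oplus\mathbf G_{i+1}$, and cancel these summands. By the Clebsch--Gordan formula, we obtain a complex $\mathbf T$ in homological degrees $-2,\dots,2$:
\[ \begin{aligned} R\la S_6(-1)&\la R\oplus(S_{10}\oplus S_6\oplus S_2)(-2)\\ &\la(S_{12}\oplus S_8\oplus S_6)(-3)\la S_{12}(-4). \end{aligned} \]
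It has no homology in positive degrees, and away from the origin it is quasi-isomorphic to $\cB$. So away from the origin, the dual $\mathbf T^\vee$ is a resolution of $\mathcal{E}xt^2(\cB,\O_V)$. It has length four and $R$ has depth seven. By the acyclicity lemma~\cite[Lemma 20.11]{Ei}, $\mathbf T^\vee$ is a resolution of a module $\omega$ of depth at least three.

We finish with the mapping cone of linkage~\cite{PS}. The generator of $R\subseteq\mathbf T_0$ represents the function $1$, which is killed by $a$ and $b$. So the inclusion of this summand extends to a map $\mathbf K\ra\mathbf T$ from the Koszul complex of $(a,b)$. Its dual induces a map
\[ \omega(-10)\ra R/(a,b). \]
By~(\ref{link}) and~(\ref{extB}), this is an isomorphism onto $\fc/(a,b)$ away from the origin. Both $\omega$ and $\fc/(a,b)=\operatorname{Hom}(R/\mathfrak p,R/(a,b))$ have depth at least two, so it is an isomorphism onto $\fc/(a,b)$.

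Hence the cone of $\mathbf T^\vee(-10)\ra\mathbf K^\vee(-10)$ resolves $R/\fc$. The summand $R(-10)$ of $\mathbf T_0^\vee(-10)$ maps isomorphically onto $\mathbf K_0^\vee(-10)$. Cancelling this pair leaves the resolution in Proposition~\ref{prop.c}. The proof of Theorem~\ref{thm.J} is complete. \qed

\section{The degree and the equations}\label{sec.eq}

\subsection{} We return to $X=X_d^\varepsilon$ and the notation of \S\S\ref{sec.sing}--\ref{sec.dual}. The bundle $E'=E^\perp$ has the form $\Sym^s\cT\otimes\mathcal M$, where $(s,\mathcal M)$ is
\[ (h,\O(-1,0)),\qquad (h-1,\O(-1)),\qquad (h,\O). \]
Here and below, the three cases are listed in the order: $d$ odd; $d$ even and $\varepsilon=+$; $d$ even and $\varepsilon=-$. We have $\det\cT=\O(-1)$, so $\cT\simeq\cT^*(-1)$. There are exact sequences
\begin{equation}\label{euler} 0\ra\Sym^{a-1}S_2\otimes\O(-1)\ra\Sym^aS_2\otimes\O\ra\Sym^a\cT^*\ra0. \end{equation}

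\begin{Proposition}
Let $\nu=\binom{h+1}{2}$. In the three cases, the degree of $X$ is
\[ \nu\,(\nu+h+1),\qquad \binom{\nu}{2},\qquad \binom{\nu+1}{2}. \]
\end{Proposition}
\demo Since $f$ is birational, $\deg X$ is the second Segre class of $E$. This is $c_2(S_d/E)=c_2(E'^*)=(c_1^2-p_2)/2$, where $p_2$ is the sum of the squares of the Chern roots of $E'^*$.

Let $\gamma=c_1(\O(1))$. The Chern roots of $\cT^*$ have sum $\gamma$ and product $\gamma^2$. So $\Sym^s\cT^*$ has $c_1=\binom{s+1}{2}\gamma$ and $p_2=-\binom{s+1}{2}\gamma^2$. After twisting by $\mathcal M^*$, the pair $(c_1^2,p_2)$ becomes
\[ (2\nu^2+2\nu(h+1),\,0),\qquad(\nu^2,\,\nu),\qquad(\nu^2,\,-\nu) \]
in the three cases. \qed

\subsection{} For $F\in S_d$, let $\mathfrak a_F$ be the ideal generated by the polynomials
\[ \big(l\,(lm,A)_1^{\,h},F\big)_d,\qquad \big(Q\,(Q,A)_1^{\,h-1},F\big)_d,\qquad \big((Q,A)_1^{\,h},F\big)_d \]
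in the three cases, as $A$ ranges over $S_2$. The variables are the coefficients of $l,m$, or those of $Q$. Let $\mathcal L=\O(d,d-3)$ if $d$ is odd, and $\mathcal L=\O(d-2)$ if $d$ is even. The part of $\mathfrak a_F$ in $H^0(\mathcal L)$ is the image of a matrix $\mu_F$, whose entries are linear in $F$. It has $(d+1)(d-2)$ rows for odd $d$, and $\binom d2$ rows for even $d$.

\begin{Theorem}
We have $[F]\in X$ iff $\mu_F$ is not surjective. Thus $X$ is the zero locus of the maximal minors of $\mu_F$. These have degree $(d+1)(d-2)$ for odd $d$, and $\binom d2$ for even $d$.
\end{Theorem}

For $d=5$ and $6$ the degrees are $18$ and $15$, so for $\varepsilon=+$ every nonzero maximal minor is a multiple of $H$.

\smallskip

\demo Pairing with $F$ gives a map $E'\ra\O_Y$, which vanishes at $q$ iff $F\in E_q$. We first identify the image of the induced map $H^0(E'\otimes\mathcal L)\ra H^0(\mathcal L)$.

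The surjection $S_2\otimes\O(-1)\ra\cT$ is $A\mapsto(Q,A)_1$. By~(\ref{euler}), the induced surjection onto $E'\otimes\mathcal L$ has a kernel which is a sum of line bundles. For odd $d$ these are copies of $\O(h-1,h-3)$. In all cases the kernel has no $H^1$. Hence the image in question is that of $\mu_F$.

If $[F]\in X$, then this image consists of sections vanishing at some point, so $\mu_F$ is not surjective. If $[F]\notin X$, then the Koszul complex of $E'\ra\O_Y$ is exact. As $Y$ is a surface, it is enough to show that
\[ H^1(\wedge^2E'\otimes\mathcal L)=H^2(\wedge^3E'\otimes\mathcal L)=0. \]
For $j\ge2$, the bundle $\wedge^j\Sym^s\cT$ is a sum of bundles $(\Sym^a\cT)(-c)$ with $a+2c=js$ and $c\ge1$.

For $j=2$, the corresponding summand of $\wedge^2E'\otimes\mathcal L$ is $\Sym^a\cT^*\otimes\O(c-1,c-2)$ for odd $d$, and $(\Sym^a\cT^*)(c-2)$ for even $d$. By~(\ref{euler}) it has no $H^1$.

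For $j=3$, the Serre dual of the summand is $(\Sym^a\cT^*)(b)$, where $b$ is $c+1-d$, $c+2-d$ or $c-1-d$ in the three cases. Since $c\le3s/2$ and $d\ge5$, we have $b\le-1$. By~(\ref{euler}) this bundle has no sections. \qed

\end{document}
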